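\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ann}{\operatorname{ann}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Torsion products and almost disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Eklof, Huisgen-Zimmermann and Shelah that weak productive boundedness of a domain implies productive boundedness. The proof is self-contained, covers all right Ore domains, and involves neither p-points nor any other ultrafilters. The method also yields the companion theorem on ideal lattices. In addition, it shows that the conditions on modules and those on lattices coincide for every commutative domain, which was previously known under Krull dimension hypotheses.
\end{abstract}

\maketitle
\setcounter{section}{-1}

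\section{Introduction}

The subject of this note is a question which grew out of the work of Goodearl and Zimmermann-Huisgen \cite{gz} on modules over a right Ore domain $R$:
\begin{quote}
Suppose that a direct product of $R$-modules can be torsion only if all but finitely many factors have nonzero annihilators. Does every torsion product then admit a single nonzero element of $R$ which annihilates all but finitely many factors?
\end{quote}
A domain satisfying the hypothesis is called {\it weakly productively bounded} (wPB), and one satisfying the conclusion is called {\it productively bounded} (PB). Examples of the latter are the Ore domains of countable Krull dimension \cite{gz} and the commutative noetherian domains \cite{bg}.

Eklof, Huisgen-Zimmermann and Shelah showed that the answer is yes \cite[Theorem 4]{ehs}. Their proof, the only earlier one known to us, has four stages. A counterexample is first reduced to a countable family. An argument from \cite[Theorem 6.1]{gz} then extracts a subfamily on which the index sets with zero common annihilator form an ultrafilter. Next, this ultrafilter is shown to be a p-point. Finally, the p-point is used to produce a family of ideals which violates \cite[Lemma 1.1]{gz}.

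Our proof, which is complete in Section 1, starts from the observation that the question is easy if the conclusion allows {\it countably} many exceptional factors. We apply this easy case to quotients of the given product, indexed by a maximal almost disjoint family. Since such a family is never countably infinite, countably many exceptions become finitely many. Thus no special subfamily has to be extracted, and the two arguments concerning p-points disappear.

Section 2 is a supplement on the dual $L_R$ of the lattice of right ideals. Consider the families $(X_i)_{i\in I}$ of nonempty sets of right ideals for which every {\it transversal}, that is, every choice of one ideal from each $X_i$, has nonzero intersection. The lattice $L_R$ is {\it transversally bounded} (TB) if, in every such family, $\bigcap X_i\neq 0$ for all but finitely many $i$. It is {\it uniformly transversally bounded} (UTB) if, in every such family, all but finitely many of the ideals $\bigcap X_i$ share a nonzero element. We reprove the equivalence of these two properties \cite[Theorem 5]{ehs}. Whether they follow from productive boundedness was left open in \cite{ehs}, where this was established for domains with Krull dimension. We show that they do for all commutative domains.

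In what follows, $R$ is a right Ore domain, so that finite intersections of nonzero right ideals are nonzero. Modules and ideals are right modules and right ideals. A module is {\it faithful} if its annihilator is zero, and finite sets are counted as countable.

Two sets are {\it almost disjoint} if their intersection is finite, and an {\it almost disjoint family} consists of pairwise almost disjoint infinite sets. The members $S$ of a countable almost disjoint family have pairwise disjoint cofinite subsets $S'\subseteq S$: list the members, and remove from each one the points of its predecessors. We keep the notation $S'$ for these subsets.

\section{Torsion products}

We begin with the version of the theorem which tolerates countably many exceptions.

\begin{lemma}\label{count}
Let $R$ be wPB, and let $(N_k)_{k\in K}$ be a family of modules such that the product of any countably many of them is torsion. Then some nonzero $r\in R$ annihilates all but countably many $N_k$.
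\end{lemma}

{\sc proof.} Suppose not. Then $T=\bigoplus_{k\in K}N_k$ is faithful, so by wPB the product $T^\omega$ has an element with zero annihilator. Its coordinates all lie in $T_0=\bigoplus_{k\in K_0}N_k$ for some countable $K_0\subseteq K$, whence $T_0$ is faithful. Our supposition remains true for $K\setminus K_0$. So, repeating the step, we obtain pairwise disjoint countable sets $K_0,K_1,\dots$ such that each $T_n=\bigoplus_{k\in K_n}N_k$ is faithful. But $\prod_{n\in\omega}T_n$ embeds in a product of countably many $N_k$ and is therefore torsion, contrary to wPB. $\Box$

\medskip

The passage from countable to finite is the classical diagonal argument showing that a countably infinite almost disjoint family is not maximal (see \cite[Chapter II, \S1]{k}).

\begin{lemma}\label{mad}
Let $\mathcal B$ be a collection of subsets of a set $I$ such that every infinite subset of $I$ contains an infinite member of $\mathcal B$. Then there is an almost disjoint family $\mathcal S\subseteq\mathcal B$ with the following property: if $E\subseteq I$ is almost disjoint from all but countably many members of $\mathcal S$, then finitely many members of $\mathcal S$ cover all but finitely many points of $E$.
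\end{lemma}

{\sc proof.} By Zorn's Lemma, choose $\mathcal S$ maximal among the almost disjoint families contained in $\mathcal B$. By the hypothesis on $\mathcal B$, no infinite subset of $I$ is almost disjoint from all members of $\mathcal S$.

Given $E$, list the members of $\mathcal S$ having infinite intersection with $E$ as $S_0,S_1,\dots$, filling up with empty sets if the list is finite. If all the sets $E\setminus(S_0\cup\dots\cup S_n)$ were infinite, we could pick distinct points $i_n\in E\setminus(S_0\cup\dots\cup S_n)$. The infinite set $\{i_n:n\in\omega\}$ would be almost disjoint from each $S_n$ and, being contained in $E$, from every other member of $\mathcal S$. This is impossible. $\Box$

\begin{theorem}\label{main}
If a right Ore domain $R$ is wPB, then it is PB.
\end{theorem}

{\sc proof.} Let $P=\prod_{i\in I}M_i$ be torsion. Call $S\subseteq I$ {\it bounded} if $\bigcap_{i\in S}\ann(M_i)\neq0$. Finite unions of bounded sets are bounded, and we have to find a cofinite bounded set.

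Split any infinite subset of $I$ into disjoint infinite sets $J_0,J_1,\dots$. The product $\prod_{n\in\omega}\bigl(\bigoplus_{i\in J_n}M_i\bigr)$ embeds in $P$, so some $J_n$ is bounded by wPB. Hence Lemma \ref{mad} applies to the collection of bounded sets. Let $\mathcal S$ be the resulting family, and put
$$N_S=\prod_{i\in S}M_i\Big/\bigoplus_{i\in S}M_i\qquad(S\in\mathcal S).$$
For countable $\mathcal C\subseteq\mathcal S$, the natural map $P\to\prod_{S\in\mathcal C}N_S$ is onto, since coordinates can be prescribed independently on the disjoint cofinite subsets $S'\subseteq S$. So $\prod_{S\in\mathcal C}N_S$ is torsion. By Lemma \ref{count}, some $r\neq0$ annihilates all but countably many $N_S$.

Let $E=\{i\in I:M_ir\neq0\}$, and choose $x\in P$ with $x_ir\neq0$ for all $i\in E$. Looking at the image of $x$ in $N_S$, we see that $E\cap S$ is finite whenever $N_Sr=0$. By Lemma \ref{mad}, finitely many bounded sets therefore cover all but finitely many points of $E$. Their union with the bounded set $I\setminus E$ is cofinite and bounded. $\Box$

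\medskip

\noindent{\it Remark.} Two ingredients come from the earlier work. The construction of $T_0$ in Lemma \ref{count} is a module version of \cite[Lemma 1.1]{gz}, as quoted in \cite[Lemma 1]{ehs}. The idea of disregarding finitely many indices in $S$ is taken from \cite[Lemma 3]{ehs}: the ideal called $B_S$ there is the annihilator of $N_S$. The use of an almost disjoint family was suggested by the theorem of Balcar and Vojt\'a\v{s} \cite{bv} that every non-principal ultrafilter on $\omega$ has an almost disjoint refinement, although that theorem plays no part in the proof.

\section{Ideal lattices}

Almost disjoint families also settle the relations among the lattice conditions. The following theorem contains \cite[Theorem 5]{ehs}.

\begin{theorem}\label{lat}
For a right Ore domain $R$, the following are equivalent:

(1) $L_R$ is UTB;

(2) $L_R$ is TB;

(3) every family of ideals with zero intersection has a countable subfamily with zero intersection.
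\end{theorem}

\noindent{\it Remark.} Condition (3) says that the compact space of ideals, viewed inside $2^R$, has countable tightness at the zero ideal. Thus `(3) $\Rightarrow$ (2)' is a close relative of the theorem of Arhangel'skii and Bella \cite{ab} that countable tightness implies countable fan-tightness in countably compact regular spaces; see also \cite{bm}. We claim no novelty for the set-theoretic device, used below, of indexing an almost disjoint family by functions.

\medskip

{\sc proof.} Clearly (1) implies (2). If (2) holds and $\bigcap\mathcal A=0$, then the constant family $X_n=\mathcal A$, $n\in\omega$, has a transversal with zero intersection. So (2) implies (3).

`(3) $\Rightarrow$ (2)'. Given $(X_i)_{i\in I}$ with $\bigcap X_i=0$ for infinitely many $i$, we must find a transversal with zero intersection. Since partial transversals extend, we may assume that $I=\omega$ and that $\bigcap X_i=0$ for all $i$. By (3), we may also take each $X_i$ to be countable. Then there are at most $2^{\aleph_0}$ transversals $f$, so we can assign to them pairwise almost disjoint infinite sets $S_f\subseteq\omega$. (Identify $\omega$ with the set of nodes of the infinite binary tree, and use distinct branches.) Consider the ideals
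$$B_f=\{r\in R: r\in f(i)\text{ for all but finitely many }i\in S_f\}.$$
For each $r\neq0$ there is an $f$ with $r\notin f(i)$ for all $i$, so the $B_f$ have zero intersection. By (3), $\bigcap_{f\in C}B_f=0$ for some countable set $C$ of transversals. Pass to disjoint cofinite subsets $S_f'\subseteq S_f$ for $f\in C$, and let $g$ be a transversal which agrees with each $f\in C$ on $S_f'$. Then $\bigcap_{i\in\omega}g(i)\subseteq\bigcap_{f\in C}B_f=0$.

`(2) $\Rightarrow$ (1)'. We follow the proof of Theorem \ref{main}. Suppose that all transversals of $(X_i)_{i\in I}$ have nonzero intersection. Put $A_i=\bigcap X_i$, and call $S\subseteq I$ bounded if $\bigcap_{i\in S}A_i\neq0$. Every sequence $J_0,J_1,\dots$ of pairwise disjoint nonempty subsets of $I$ has a bounded term. Indeed, (2) applies to the family $(\bigcup_{i\in J_n}X_i)_{n\in\omega}$, because each of its transversals is part of a transversal of $(X_i)_{i\in I}$. In particular, Lemma \ref{mad} provides a family $\mathcal S$ of bounded sets. For $S\in\mathcal S$, put
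$$B_S=\{r\in R: r\in A_i\text{ for all but finitely many }i\in S\}.$$

Some $r\neq0$ lies in $B_S$ for all but countably many $S$. Otherwise, repeated use of (3) would give pairwise disjoint countable families $\mathcal C_0,\mathcal C_1,\ldots\subseteq\mathcal S$ with $\bigcap_{S\in\mathcal C_n}B_S=0$. Forming the sets $S'$ for the countable family $\bigcup_n\mathcal C_n$, we would obtain pairwise disjoint sets $J_n=\bigcup_{S\in\mathcal C_n}S'$, none of them bounded.

For such an $r$, Lemma \ref{mad} applies to $E=\{i\in I:r\notin A_i\}$. As before, the union of $I\setminus E$ with finitely many suitable members of $\mathcal S$ is cofinite and bounded. $\Box$

\medskip

For commutative domains, we can now drop the Krull dimension hypothesis from \cite[Theorem 8]{ehs}.

\begin{corollary}
A commutative domain is wPB if and only if it is PB, if and only if it satisfies the conditions of Theorem \ref{lat}.
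\end{corollary}

{\sc proof.} Applying condition (1) to the sets $X_i=\{\ann(x):x\in M_i\}$ shows that it implies PB, and PB implies wPB. That wPB implies (3) is \cite[Lemma 1.1]{gz}, and is seen as follows. If $\bigcap\mathcal A=0$, then $\bigoplus_{A\in\mathcal A}R/A$ is faithful. As at the start of the proof of Lemma \ref{count}, the sum of some countably many of the summands is already faithful. By commutativity $\ann(R/A)=A$, so the corresponding ideals have zero intersection. $\Box$

\end{document}
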